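\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremz}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\X}{\mathfrak X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fl}{Fl}

\title{Local Lie algebras and jet groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the integration of Jacobi structures from line bundles to local Lie algebras of any rank and any order. Such an algebra is integrated over its whole base by a local groupoid of infinite jets if and only if each adjoint operator has a single characteristic. No regularity is assumed. The groupoid can be made global exactly when certain central periods are uniformly discrete. We also construct finite-dimensional versions, which include contact groupoids. The second-order version exists for every Jacobi manifold of dimension at most three.
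\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine which of Kirillov's local Lie algebras \cite{Kir}, on vector bundles of any rank, are integrated by a groupoid over their base. The starting point is the theorem of Crainic and Salazar \cite{CS} for line bundles. Below we go through the notions involved, the earlier work on them, and our results.\\

\noindent\textbf{Jacobi structures and contact groupoids:} A local Lie algebra is a Lie bracket on the sections of a vector bundle $E\to M$ given by a bidifferential operator. When $E$ is a line bundle $L$ it is a Jacobi structure. Kirillov proved that the bracket then has order one, and this makes $J^1L$ a Lie algebroid. Following Dazord \cite{Daz} and Crainic--Zhu \cite{CZ}, Theorem 2 of \cite{CS} shows that if $J^1L$ is integrable, then its source 1-connected groupoid carries a unique multiplicative contact structure inducing the bracket. There are also local \cite{CMS2}, stacky \cite{Zhu} and Dirac--Jacobi \cite{IW} versions. All of them concern line bundles.\\

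\noindent\textbf{Higher rank:} In higher rank the bracket can have any order, and the symbol of $\ad_u=\{u,\cdot\}$ need not be scalar. If it is scalar and of order one, then $E$ is a Lie algebroid \cite{Gra}, and integration is governed by the Crainic--Fernandes theorem \cite{CF}. Beyond that case there is an algebraic structure theory, going back to Ritt and developed by Nichols--Weisfeiler \cite{NW} and, for constant coefficients, by Bakalov--D'Andrea--Kac \cite{BDK}. These works do not address integration by groupoids, nor the points where a smooth bracket changes type.\\

\noindent\textbf{Integrability:} We call $E$ \emph{anchored} if each equation $\dot v=\{u,v\}$ has a single characteristic (Definition \ref{def:anch}). For a first-order bracket this means that the symbol of $\ad_u$ has only one eigenvalue at each covector. The role of contact groupoids is taken by \emph{jet groupoids}. These have Lie algebroid $J^\infty E$ and carry a multiplicative form integrating the classical Spencer operator. The following results hold over all of $M$, with no constant rank assumption.
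\begin{itemize}
\item $E$ has a local jet groupoid if and only if it is anchored (Theorem \ref{thm1}).
\item The local groupoid extends to a global one if and only if its periods, which are central in $J^\infty E$, are uniformly discrete (Theorem \ref{thm2}).
\end{itemize}
\medskip

\noindent\textbf{Finite dimensions:} Theorem \ref{thm3} replaces $J^\infty E$ by a quotient of finite rank, and contact structures by maximally non-integrable distributions (the multicontact structures of \cite{Vit}). It contains Theorem 2 of \cite{CS}. The quotient exists on an invariant dense open set, and on all of $M$ for triangular, transitive or constant coefficient brackets. It need not exist on all of $M$ in general (Example \ref{ex:flip}), which is why Theorem \ref{thm1} uses infinite jets.

For line bundles, Theorem \ref{thm3} allows $J^2L$ in place of $J^1L$. The integrability hypothesis then holds automatically when $\dim M\le3$ (Theorem \ref{thm4}). Both the order two and the dimension three are optimal.\\

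\noindent\textbf{Borrowed ideas:} The first two steps of the proof of Theorem \ref{growth} adapt the classical treatment of the irregularity of a differential system \cite{GL}. The use of paths and of a period bounding lemma in Section \ref{sec:global} is modelled on \cite{CF}. The passage from a Spencer operator to a distribution in Section \ref{sec:finite} is the method of \cite{CSS,CS}.\\

\noindent\textbf{Plan of the paper:} Section \ref{sec:char} extends Kirillov's order bound to all ranks. Section \ref{sec:flows} integrates the adjoint operators; this is where the singular points are handled. Section \ref{sec:nec} defines jet groupoids and shows that they force $E$ to be anchored. Sections \ref{sec:local} and \ref{sec:global} construct them, locally and globally. Section \ref{sec:finite} treats finite-dimensional groupoids.

\section{Local Lie algebras and their characteristics}\label{sec:char}

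This section introduces the condition that governs integrability and shows that it bounds the orders of iterated brackets.

Throughout, a \textbf{local Lie algebra} is a vector bundle $E\to M$ of rank $r$, with a Lie bracket on $\Gamma(E)$ of order at most $k$ in each argument, where $k\ge1$. We write $\g$ for the compactly supported sections and put $N=(r-1)k$.

Let $\D^j=(J^jE)^*$ and $\D=\bigcup_j\D^j$. Sections of $\D^j$ are differential operators $\Gamma(E)\to C^\infty(M)$ of order at most $j$, and elements of a fibre $\D_x$ are functionals on $\Gamma(E)$. The bracket dualizes to a bundle map
\[\delta:\D^j\to\D^{j+k}\otimes\D^{j+k},\qquad(\delta\phi)(u,v)=\phi(\{u,v\}).\]
For $u\in\Gamma(E)$ and $X\in\X(M)$, define $T=T_{u,X}$ on $\Gamma(\D)$ by
\[T\phi=X\circ\phi-\phi\circ\ad_u.\]
For a scalar differential operator $a$ we have
\begin{equation}\label{eq:T}
T(a\circ\phi)=a\circ T\phi+[X,a]\circ\phi,\qquad\delta T=(T\otimes1+1\otimes T)\delta.
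\end{equation}
The second formula is the Jacobi identity.

\begin{definition}\label{def:anch}
The section $u$ has the \textbf{single characteristic} $X$ if, for some $m\ge1$, the map $T_{u,X}^m$ raises the order of every operator by less than $m$. We call $E$ \textbf{anchored} if every $u\in\g$ has a single characteristic.
\end{definition}

\begin{example}
Let $k=1$ and let $\sigma_u(\xi)$ be the symbol of $\ad_u$. On symbols, $T$ is right multiplication by $\langle\xi,X\rangle-\sigma_u(\xi)$. So $E$ is anchored if and only if each $\sigma_u(\xi)$ has only one complex eigenvalue, necessarily $\frac1r\operatorname{tr}\sigma_u(\xi)$. For instance, $\X(M)\otimes\R[\varepsilon]/(\varepsilon^m)$ is anchored, while $\X(M)\otimes\mathbb C$ and $\X(M)\oplus\X(M)$ are not.
\end{example}

\begin{example}\label{ex:tri}
Call $E$ \textbf{triangular} if $E=E_0\oplus\dots\oplus E_l$, each $\ad_u$ is lower triangular, and its diagonal entries have order one with a common scalar symbol $X$. The operators of order at most $(l-i)k$ on each $E_i$ are preserved by $T_{u,X}$, so $E$ is anchored. Jacobi structures and Lie algebroids are triangular with $l=0$. The bracket $\frac1\hbar[\cdot,\cdot]_\star$ of a star product, taken modulo $\hbar^{l+1}$, is also triangular.
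\end{example}

\begin{theorem}\label{growth}
Let $T=T_{u,X}$, with $u$ and $X$ arbitrary.
\begin{enumerate}
\item $T^m$ raises orders by at most $m+(r-1)(k-1)$.
\item Suppose that near each point there are constants $c<1$ and $C$ such that $\ord T^m\epsilon\le cm+C$ for all $m$ and all $\epsilon\in\Gamma(E^*)$. Then every $T^m$ raises orders by at most $N$.
\end{enumerate}
\end{theorem}

Thus the hypothesis of (2) is equivalent to $X$ being a single characteristic of $u$. For $r=1$ and $X=0$, part (1) is Kirillov's theorem.

\begin{proof}
Work in a chart and let $\epsilon$ run over a frame of $E^*$. By \eqref{eq:T} it suffices to bound the order of $T^m\epsilon$, and for this it suffices to bound the order of its Taylor expansion at each point. So we replace functions by the fraction field $K$ of the ring of formal power series, and $\Gamma(\D)$ by $\mathcal R^r$, where $\mathcal R$ is the ring of differential operators over $K$. Let $\mathbb F$ be the skew field of fractions of $\mathcal R$. Order and principal symbol extend multiplicatively to $\mathbb F$, with symbols in $K(\xi)$. The map $T$ extends to $\mathbb F^r$, and the first formula of \eqref{eq:T} still holds.

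\emph{Step 1: an upper bound.} For each $\epsilon$ let $l=l(\epsilon)\le r$ be minimal such that
\[T^l\epsilon=\sum_{i<l}a_iT^i\epsilon,\qquad a_i\in\mathbb F.\]
Let $\lambda$ be the largest of $0$ and all the numbers $\ord(a_i)/(l-i)$. Let $\nu(\phi)$ be the infimum of $\max(\ord c_{\epsilon,i}+i\lambda)$ over all expressions $\phi=\sum_{\epsilon,\,i<l(\epsilon)}c_{\epsilon,i}T^i\epsilon$. Then $\nu(a\phi)=\ord a+\nu(\phi)$ and
\begin{equation}\label{eq:nu}
\nu(T\phi)\le\nu(\phi)+\lambda,\qquad\ord\phi\le\nu(\phi)+\max_{0\le i<r}i(k-\lambda).
\end{equation}
For $\phi\ne0$, the value $\nu(\phi)$ lies in the discrete group $\mathbb Z+\lambda\mathbb Z$. If $\lambda=0$ we get $\ord T^m\epsilon\le\min(m,r-1)k$, which gives both conclusions. Assume now that $\lambda>0$.

\emph{Step 2: a lower bound.} Let $\epsilon_0$ attain $\lambda$, and write $T^m\epsilon_0=\sum_{i<l}a_{m,i}T^i\epsilon_0$. Let $\bar a_i$ be the symbol of $a_i$ in degree $(l-i)\lambda$. By induction, $\ord a_{m,i}\le(m-i)\lambda$, and the symbols in these degrees are the coefficients of the remainder of $\zeta^m$ modulo $\zeta^l-\sum\bar a_i\zeta^i$. This remainder is non-zero because some $\bar a_i$ is. The $a_{m,i}$ are fixed $\mathbb F$-linear functions of $T^m\epsilon_0$, so
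\begin{equation}\label{eq:low}
\ord T^m\epsilon_0\ge m\lambda-\text{const}.
\end{equation}
It remains to show that $\lambda=1$. Then \eqref{eq:nu} gives (1), and \eqref{eq:low} contradicts the hypothesis of (2).

\emph{Step 3: two graded modules.} Consider the non-increasing limit
\[\mu(\phi)=\lim_m\big(\nu(T^m\phi)-m\lambda\big)\in[-\infty,\infty).\]
We have $\mu(T\phi)=\mu(\phi)+\lambda$, and $\mu(\epsilon_0)$ is finite by \eqref{eq:low}. The expansion $T^m(a\phi)=\sum\binom mi\ad_X^{m-i}(a)T^i\phi$ and $\lambda>0$ give $\mu(a\phi)\le\ord a+\mu(\phi)$. Applying this to $a^{-1}$ gives equality.

Let $G_1$ and $G_2$ be the graded spaces of $\mathcal R^r$ for the filtrations by $\mu$ and $\nu$. They are modules over the commutative ring $K[\xi,\zeta]$, where $\xi_i$ is induced by $\partial_i$ and has weight $1$, and $\zeta$ is induced by $T$ and has weight $\lambda$. Both are torsion-free over $K[\xi]$, and $\zeta$ is injective on $G_1$. Every $\phi\in\mathcal R^r$ satisfies a non-trivial relation
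\begin{equation}\label{eq:rel}
\textstyle\sum_{i\le r}b_iT^i\phi=0,\qquad b_i\in\mathcal R.
\end{equation}
Taking its part of top weight, we see that every homogeneous element of $G_1$ or $G_2$ is killed by a non-zero weighted homogeneous polynomial.

\emph{Step 4: $\lambda=1$.} Let $Z=\{\phi\in\mathcal R^r:\mu(\phi)=-\infty\}$. Suppose first that $\delta$ takes values in $Z\otimes_K\mathcal R^r$. Evaluating the second factor on $u$ gives $\epsilon_0\circ\ad_u\in Z$. Hence $\mu(\epsilon_0)+\lambda=\mu(X\circ\epsilon_0)$, which forces $\lambda=1$.

Otherwise some $\delta\phi$ has a non-zero leading term $\sigma\in G_1\otimes_KG_2$ for the product filtration. Write $(\eta,\zeta')$ for the variables acting on $G_2$. The term $\sigma$ is killed by non-zero weighted homogeneous polynomials $p_1(\xi,\zeta)$ and $p_2(\eta,\zeta')$, and we may assume that $\zeta$ does not divide $p_1$. Both $\partial_i$ and $T$ act on $\delta\phi$ by the Leibniz rule. So applying $\delta$ to \eqref{eq:rel} shows that $\sigma$ is also killed by $p(\xi+\eta,\zeta+\zeta')$ for some $p\ne0$.

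Since $G_1\otimes_KG_2$ is torsion-free over $K[\xi,\eta]$, these three polynomials generate a proper ideal of $K(\xi,\eta)[\zeta,\zeta']$. Let $(y,y')$ be a common zero in an algebraic closure. Then $y\neq0$, and $y$, $y'$, $y+y'$ are algebraic over $K(\xi)$, $K(\eta)$, $K(\xi+\eta)$ respectively. Applying $\partial_{\xi_i}-\partial_{\eta_i}$ to $y+y'$ gives $\partial_{\xi_i}y=\partial_{\eta_i}y'$. Hence all second derivatives of $y$ vanish. As a root of an irreducible weighted homogeneous factor of $p_1$, $y$ satisfies $\sum\xi_i\partial_{\xi_i}y=\lambda y$. Therefore $\lambda(\lambda-1)y=0$, and $\lambda=1$.
\end{proof}

\section{Local Lie algebras and the associated flows}\label{sec:flows}

We now solve $\dot v=\{u,v\}$. Theorem \ref{growth} does this on a dense open set, but a characteristic curve may meet the complement in a Cantor set. To cross it we use the rank of the tensor $\delta\phi$. This rank is invariant under isomorphisms, and it controls the order of $\phi$.

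Let $u\in\g$ have the single characteristic $X$. Outside the support of $u$ we have $T^m\phi=X^m\circ\phi$, so $X$ vanishes there. Thus $X$ has a complete flow $\psi_\tau$. A smooth curve $\phi(\tau)\in\D^J_{\psi_\tau(x)}$ is \textbf{parallel} if
\begin{equation}\label{eq:par}
\tfrac d{d\tau}\,\phi(\tau)(v)=\phi(\tau)(\{u,v\})\qquad\text{for all }v\in\Gamma(E).
\end{equation}
The difference of the two sides lies in $\D^{J+k}$, and it equals $T\phi$ if the curve comes from a section. Applying a fixed projection $\D^{J+k}\to\D^J$ turns \eqref{eq:par} into a linear ordinary differential equation. This is a vector field on the total space of $\D^J$, depending linearly on $(u,X)$. We call its flow $\Psi^J_\tau$ the \textbf{truncated flow}. Two facts are immediate:
\begin{itemize}
\item parallel curves in $\D^J$ are trajectories of $\Psi^J$, so each is determined by one of its values;
\item trajectories of $\Psi^J$ that stay in $\D^{J-k}$ are parallel.
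\end{itemize}

\begin{lemma}\label{rank}
If $X_x\ne0$, then every non-zero $\phi\in\D_x$ satisfies $\phi\circ\ad_u\ne0$ and
\[\ord\phi\le(2k+1)(\rk\delta\phi+1)+N.\]
\end{lemma}

\begin{proof}
Choose coordinates centred at $x$ with $X=\partial_1$, and a frame $e_\alpha$ of $E$. A curve $\phi(\tau)$ becomes a row $p(\tau,\xi)$ of polynomials in $\xi$, and the left side of \eqref{eq:par} becomes $\dot p+\xi_1p$. As a formal series in $\tau$, the unique solution with initial value $\phi$ is
\[\sum_m\frac{(-\tau)^m}{m!}(T^m\tilde\phi)_{\psi_\tau(x)},\]
where $\tilde\phi$ extends $\phi$ with constant coefficients. By Theorem \ref{growth} its degree in $\xi$ is at most $\ord\phi+N$. Now $\dot p+\xi_1p=\phi(\tau)\circ\ad_u$ is the solution with initial value $\phi\circ\ad_u$, and its degree exceeds $\ord\phi$. Hence $\phi\circ\ad_u\ne0$ and
\[\ord\phi\le\ord(\phi\circ\ad_u)+N\le d+N,\]
where $d$ is the total order of $\delta\phi$.

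Represent $\delta\phi$ by the matrix of polynomials
\[f_{\alpha\beta}(\xi,\eta)=\phi\big(\{e^{\langle\xi,\cdot\rangle}e_\alpha,e^{\langle\eta,\cdot\rangle}e_\beta\}\big).\]
Each entry is a sum of polynomials in $\xi+\eta$ multiplied by polynomials of degree at most $2k$. So $(\partial_\xi-\partial_\eta)^If=0$ for every multi-index with $|I|=2k+1$. The same holds for the top homogeneous part $h=\sum h_i$ of $f$, where $h_i$ has bidegree $(i,d-i)$.

If $h_i\ne0$ and $i>2k$, then some $\partial_\xi^Ih_i$ is non-zero. It has to cancel against derivatives of $h_{i-1},\dots,h_{i-2k-1}$, so one of these is non-zero. The same applies with $\xi$ and $\eta$ exchanged. If exactly $l$ of the $h_i$ are non-zero, it follows that $d\le4k+(l-1)(2k+1)$. In the coefficient matrix of $h$ the $h_i$ occupy disjoint rows and disjoint columns, so $h$ has tensor rank at least $l$. Finally $h=\lim_{c\to0}c^df(\xi/c,\eta/c)$, so $l\le\rk\delta\phi$.
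\end{proof}

Put $\beta(j)=(2k+1)(\rk J^{j+k}E+1)+N$, $b=\beta(0)$ and $\Psi=\Psi^{b+k}$.

\begin{definition}
A \textbf{flow} of $u$ is a one-parameter group $e^{\tau u}$ of automorphisms of $\Gamma(E)$ with $\frac d{d\tau}e^{\tau u}=e^{\tau u}\ad_u$, such that $(e^{\tau u}v)(x)$ is a smooth function of $\tau$ and of a jet of fixed order of $v$ at $\psi_\tau(x)$, for some flow $\psi_\tau$ on $M$.
\end{definition}

\begin{theorem}\label{flow}
If $u\in\g$ has a single characteristic, then it has a flow. This flow is given by $\epsilon\circ e^{\tau u}=\Psi_\tau\epsilon\in\D^b$ for $\epsilon\in E^*$.
\end{theorem}

\begin{proof}
The point is to prove that
\begin{equation}\label{eq:goal}
\Psi_\tau(E^*)\subset\D^b.
\end{equation}
Granting this, define $e^{\tau u}$ by the stated formula. Then $\frac d{d\tau}e^{\tau u}=e^{\tau u}\ad_u$, so $\phi\circ e^{\tau u}$ is parallel for every $\phi\in\D$. Uniqueness of parallel curves gives the group law, and $e^{-\tau u}\{e^{\tau u}v,e^{\tau u}v'\}$ has zero derivative.

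At a zero $x$ of $X$, the map $T$ acts on $\D_x$. The parallel curves there are $e^{-\tau T}\phi$, and \eqref{eq:goal} follows from Theorem \ref{growth}. From now on we work in $\{X\ne0\}$.

\emph{Step 1: good segments.} Call a compact segment of a trajectory \emph{good} if every element of $\D$ over it lies on a parallel curve over the whole segment. Good segments can be concatenated. Transport along a good segment commutes with $\delta$, by \eqref{eq:T} and uniqueness of parallel curves in $\D\otimes\D$. It therefore preserves $\rk\delta\phi$, and by Lemma \ref{rank} it maps $\D^j$ into $\D^{\beta(j)}$.

So a segment is good if and only if, for every $j$, the flow $\Psi^{\beta(j)+k}$ along it maps $\D^j$ into $\D^{\beta(j)}$. This condition is closed. Hence a segment is good if all the segments in its interior are.

\emph{Step 2: a dense open set.} Let $\Omega$ be the union of the flow boxes within which \eqref{eq:goal} holds. The first paragraph of the proof applies inside such a box, so segments in $\Omega$ are good. The operators $T^m\epsilon$, for $m\ge0$ and $\epsilon\in\Gamma(E^*)$, span subspaces of $\D^N$ whose dimension is locally constant on a dense open set. There they form a subbundle preserved by $T$, inside which parallel curves exist. So $\Omega$ is dense. Suppose that its complement $Z$ is not empty.

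\emph{Step 3: an invariant family of subspaces.} Put
\[W_x=\operatorname{span}\{\phi\in\D_x:\rk\delta\phi\le\rk J^kE\}.\]
Then $E^*_x\subset W_x\subset\D^b_x$, and $\Psi$ preserves $W$ along good segments. In a chart, $W_x$ is a semialgebraic function of the matrix $c(x)$ of $\delta|_{\D^b_x}$, which is smooth in $x$.

The domain of a semialgebraic map is a finite union of locally closed $C^1$ submanifolds on each of which the map is $C^1$ \cite[Ch.~7]{vdD}. The preimage under $c$ of one of these pieces contains a non-empty open subset of $Z$. So there are a flow box $O$ meeting $Z$ and a $C^1$ subbundle $\widetilde W\subset\D^b|_O$ that agrees with $W$ on $Z\cap O$.

\emph{Step 4: crossing $Z$.} By Baire's theorem, a dense set of trajectories $\gamma$ of $O$ have $C=\gamma^{-1}(Z)$ nowhere dense. Fix one of them, and regard
\[w(\tau)=\Psi_{-\tau}W_{\gamma(\tau)},\qquad\tilde w(\tau)=\Psi_{-\tau}\widetilde W_{\gamma(\tau)}\]
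as orthogonal projections in a fixed vector space. By Step 1, $w$ is constant on the closure of each interval complementary to $C$. So the $C^1$ function $\tilde w$ takes equal values at the two ends of each gap of $C$.

Gaps accumulate at every non-isolated point of $C$. By Rolle's theorem, applied to each matrix entry, $\tilde w'$ vanishes at these points, hence almost everywhere on $C$. Its integral over each gap vanishes too. So $\tilde w$ is constant on $C$, and therefore $w$ is constant. This proves \eqref{eq:goal} along $\gamma$, and by continuity in all of $O$. Thus $O\subset\Omega$, a contradiction.
\end{proof}

If a curve in some $\D^J$, over any curve in $M$, satisfies \eqref{eq:par}, then $\phi(\tau)\circ e^{-\tau u}$ is constant. Consequently
\begin{equation}\label{eq:uniq}
\text{non-zero solutions of \eqref{eq:par} lie over trajectories of $X$.}
\end{equation}
In particular $X$ is determined by $u$. We denote it by $\rho(u)$, and its time-one flow by $\psi^u$.

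Suppose $E$ is anchored. A \textbf{word} is a finite sequence $w=(u_1,\dots,u_m)$ in $\g$. We put
\[g_w=e^{u_1}\cdots e^{u_m},\qquad\psi_w=\psi^{u_m}\circ\dots\circ\psi^{u_1}.\]

\begin{proposition}\label{anchor}
Let $E$ be anchored.
\begin{enumerate}
\item For every word $w$, the jet $j^i_x(g_wv)$ depends only on $j^{i+b}_{\psi_w(x)}v$.
\item $\rho$ is a differential operator of finite order and a Lie algebra morphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) It suffices to treat $i=0$. The common zeros of all the $\rho(u)$ are fixed by every $\psi_w$, so their complement is invariant. On the complement, apply Lemma \ref{rank} to $\epsilon\circ g_w$. At a common zero $x$, the algebra $\g$ acts on $\D_x$ by the maps $T_{u,\rho(u)}$. Its enveloping algebra is spanned by powers of elements of $\g$. So $E_x^*$ generates a submodule contained in $\D^N_x$, and all flows preserve this submodule.

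(2) Let $J=b+k$. By (1), products of the truncated flows of $u$ and $v$ keep $E^*$ inside $\D^b$. By the Trotter formula on the manifold $\D^J$, so does the truncated flow of the pair $(u+v,\rho(u)+\rho(v))$. Its trajectories through $E^*$ therefore solve \eqref{eq:par} for $u+v$, and \eqref{eq:uniq} gives $\rho(u+v)=\rho(u)+\rho(v)$. Clearly $\rho(cu)=c\rho(u)$ for $c\in\R$. Since $\rho$ does not increase supports, Peetre's theorem makes it a differential operator of locally finite order.

Apply \eqref{eq:uniq} to the conjugate of the flow of $v$ by $e^{\tau u}$. This gives $\rho(e^{\tau u}v)=(\psi^{\tau u})^*\rho(v)$, and differentiating gives $\rho\{u,v\}=[\rho u,\rho v]$. It follows that a component $\phi$ of $\rho$ at a point has $\rk\delta\phi\le2\dim M$. Lemma \ref{rank} then bounds its order uniformly.
\end{proof}

It also follows that $e^uv$ depends smoothly on $u$ in smooth families. Such families always have locally uniformly compact supports in what follows.

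\section{From jet groupoids to local Lie algebras}\label{sec:nec}

In this section we define the global objects and prove the easier half of Theorem \ref{thm1}.

We use manifolds modelled on $\R^{\mathbb N}$, such as $J^\infty E$. A map is smooth if each of its components is locally a smooth function of finitely many coordinates. Spaces of arrows are not required to be Hausdorff or second countable. In a \emph{local} groupoid, the operations are defined and the axioms hold near the units, as in \cite{CMS1}.

\begin{definition}
A \textbf{(local) jet groupoid} of $E$ is a (local) Lie groupoid $\Sigma\rightrightarrows M$ modelled on $\R^{\mathbb N}$, with a representation on $J^\infty E$ and a form $\Theta\in\Omega^1(\Sigma,s^*J^\infty E)$, such that:
\begin{enumerate}
\item[(J1)] $\Theta$ is multiplicative: $\Theta(dm(Y',Y))=h^{-1}\cdot\Theta(Y')+\Theta(Y)$ at a composable pair $(h',h)$.
\item[(J2)] $\Theta$ is an isomorphism on $\ker ds$. Thus each $v\in\Gamma(E)$ defines a right invariant vector field $\hat v$, by $\Theta(\hat v_h)=h^{-1}\cdot j^\infty_{t(h)}v$.
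\item[(J3)] $L_{\hat v}\Theta=0$ and $[\hat u,\hat v]=\widehat{\{u,v\}}$.
\end{enumerate}
\end{definition}

In other words, the Lie algebroid of $\Sigma$ is $J^\infty E$, and the Spencer operator of $\Theta$ vanishes on holonomic sections, so it is the classical one. The model to keep in mind is the groupoid of infinite jets of Legendrian bisections of a contact groupoid.

\begin{proposition}\label{nec}
If $E$ has a local jet groupoid, then $E$ is anchored.
\end{proposition}

\begin{proof}
Let $X$ be the projection of $\hat u$ along $t$, and let $T=T_{u,X}$. For $\phi\in\Gamma(\D)$ and $z\in J^\infty_{s(h)}E$, put $F_\phi(h,z)=\phi(h\cdot z)$. Then $F_\phi(h,\Theta\hat v)=\phi(v)(t(h))$. Differentiating along $\hat u$ and using (J3) gives $\hat uF_\phi=F_{T\phi}$.

Near a given unit, $F_\epsilon$ depends only on a finite jet of $z$, because it is smooth and linear in $z$. All the functions $\hat u^mF_\epsilon=F_{T^m\epsilon}$ depend on the same jet. So the orders of the $T^m\epsilon$ are locally bounded, and Theorem \ref{growth} applies.
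\end{proof}

\section{From local Lie algebras to local jet groupoids}\label{sec:local}

We come to the first main result.

\begin{theoremz}\label{thm1}
For a local Lie algebra $E$ of any rank and order, the following are equivalent:
\begin{enumerate}
\item[(a)] $E$ is anchored;
\item[(b)] every compactly supported section has a flow;
\item[(c)] $E$ has a local jet groupoid over $M$.
\end{enumerate}
\end{theoremz}

The proof uses Maurer--Cartan forms of words. Let $E$ be anchored. For a smooth family of words, define a $\g$-valued one-form on the parameter space by
\[\vartheta_{(u)}=\int_0^1e^{\tau u}\,du\;d\tau,\qquad\vartheta_{ww'}=\vartheta_w+g_w\vartheta_{w'}.\]
By an \emph{action} we mean a Lie algebra morphism $v\mapsto\hat v$ from $\g$ to the vector fields on a finite-dimensional manifold over $M$, with $\hat v$ depending smoothly on a finite jet of $v$. We write $\Fl_w$ for the composite of the time-one flows of the letters of $w$, first letter first, wherever it is defined.

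\begin{lemma}
For a smooth family of words and any action,
\begin{gather}
d(g_wv)=\{\vartheta_w,g_wv\},\qquad d\vartheta_w(Y,Y')=\{\vartheta_wY,\vartheta_wY'\},\label{eq:MC}\\
\Fl_w^*\hat v=\widehat{g_wv},\qquad\partial_Y\Fl_w(h)=d\Fl_w\big(\widehat{\vartheta_wY}\,|_h\big).\label{eq:var}
\end{gather}
\end{lemma}

\begin{proof}
All four identities are stable under concatenation, so let $w=(u)$. For the first, integrate $\partial_\tau\big(d(e^{\tau u})e^{-\tau u}\big)=\ad(e^{\tau u}du)$. For the second, replace $u$ by $\tau u$; by the first identity the two sides have the same $\tau$-derivative. The third holds because $\Fl_{\tau u}^*\widehat{e^{-\tau u}v}$ is constant. The fourth follows from the third and the usual formula $\partial_Y\Fl_u=d\Fl_u\int_0^1\Fl_{\tau u}^*\widehat{Yu}\,d\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Theorem \ref{flow} gives (a)$\Rightarrow$(b), and Proposition \ref{nec} gives (c)$\Rightarrow$(a). If (b) holds, the operators $\psi_\tau^*\circ\epsilon\circ e^{-\tau u}$ have bounded order. So do their derivatives $T^m\epsilon$ at $\tau=0$, which gives (a). It remains to prove (a)$\Rightarrow$(c).

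\emph{Step 1: the arrows.} Let $\n^i_x\subset\g$ consist of the sections with zero $i$-jet at $x$. Fix $q\ge\max(2k,\ord\rho)$. Then
\[\{\n^i_x,\g\}\subset\n_x^{i-k},\qquad\{\n^q_x,\n^i_x\}\subset\n^{i+1}_x.\]
For $n\in\n^q_x$, the map $\psi^n$ fixes $x$, and $e^n$ acts on $J^\infty_xE$ by the exponential series of $\ad_n$.

For $a\in J^q_xE$ choose $\sigma_a\in\g$ with $j^q_x\sigma_a=a$, smoothly in $a$ and linearly on each fibre. On vectors tangent to $J^q_xE$, the form $j^q_x\vartheta_{(\sigma_a)}$ is the identity at $a=0$. So it is invertible on a neighbourhood $V$ of the zero section. For $q\le i\le\infty$ put
\[\Sigma_i=\{(a,j^i_xn):x\in M,\ a\in V_x,\ n\in\n^q_x\}.\]
To $h=(a,j^i_xn)$ attach the word $w_h=(n,\sigma_a)$. Put $g_h=g_{w_h}$, $s(h)=x$, $t(h)=\psi^{\sigma_a}(x)$ and $1_x=(0,0)$.

For finite $i$, choose the representatives $n$ smoothly. This gives a form $\vartheta=\vartheta_{w_h}$ on $\Sigma_i$. For fixed $l$ and large $i$, the jets $j^l_x\vartheta$ and $j^l_x(g_hv)$ do not depend on these choices. So on $\Sigma_\infty$ we may define
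\[\Theta=j^\infty_{s(h)}\vartheta,\qquad h^{-1}\cdot j^\infty_{t(h)}v=j^\infty_{s(h)}(g_hv).\]

\emph{Step 2: the vector fields.} Define $\hat v\in\ker ds$ on $\Sigma_i$ by $\vartheta(\hat v)\equiv g_hv$ modulo $\n^i_x$. Equivalently,
\[e^{-n}\vartheta_{(n)}(\hat v)\equiv e^{\sigma_a}v-\vartheta_{(\sigma_a)}(\hat v)\pmod{\n^i_x}.\]
On the left is the left Maurer--Cartan form, in exponential coordinates, of the simply connected nilpotent group with Lie algebra $\n^q_x/\n^i_x$. Modulo $\n^q_x$, the equation determines the $a$-component of $\hat v$. It then determines the $n$-component as a left invariant field depending on $a$.

This proves (J2). It also shows that the fields $\hat v$ are compatible with the projections between levels, and that trajectories lift from $\Sigma_q$ to $\Sigma_\infty$. At level $i$, the vector $\hat v_h$ depends only on $j^{i+b}_{t(h)}v$.

Put $\kappa=g_hv-\vartheta(\hat v)\in\n^i_{s(h)}$. By \eqref{eq:MC},
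\[(L_{\hat v}\vartheta)(Y)=Y(g_hv-\kappa)+\{g_hv-\kappa,\vartheta Y\}=-Y\kappa-\{\kappa,\vartheta Y\}\in\n^{i-k}_{s(h)}.\]
Hence $L_{\hat v}\Theta=0$. It follows that $\Theta[\hat u,\hat v]=\hat u(\Theta\hat v)=j^\infty_{s(h)}\{g_hu,g_hv\}$, which proves (J3). So we have an action on each finite level. Formula \eqref{eq:var} for the action $\rho$ gives $dt(\hat v)=\rho(v)$.

\emph{Step 3: the product.} For $s(h')=t(h)$, and near the units, define
\[h'h=R_h(h')=\Fl_{w_{h'}}(h).\]
The first letter of $w_{h'}$ moves $h$ inside its $t$-fibre. So level $i$ of the product depends only on level $i$ of $h$ and level $i+b$ of $h'$, and the product is smooth. Clearly $1h=h$, $s(h'h)=s(h)$ and $t(h'h)=t(h')$.

By \eqref{eq:var}, $dR_h(\hat v)=d\Fl_{w_{h'}}(\widehat{g_{h'}v})=\hat v$. So $R_h$ commutes with flows, which is associativity. The map $R_{1_x}$ fixes $1_x$ and preserves the fields $\hat v$, which span the source fibres at every level. Hence $h1_x=h$. An inverse of $h$ is $\Fl_{\bar w_h}(1_{t(h)})$, where $\bar w$ denotes $w$ with its order and signs reversed. Finally, \eqref{eq:var} gives
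\[dm(Y',Y)=d\Fl_{w_{h'}}\big(\widehat{\vartheta Y'}\,|_h+Y\big).\]
Since flows preserve $\Theta$, this is (J1). Taking $(Y',Y)=(\hat v,0)$ shows that we have a representation.
\end{proof}

\section{From local to global jet groupoids}\label{sec:global}

Let $E$ be anchored. We now decide when $\Sigma_\infty$ \textbf{extends}, that is, when it is isomorphic near the units to a global jet groupoid.

Let $\sim_x$ be the equivalence relation on words generated by $w\sim_x(w,0)$ and by
\[w(0)\sim_xw(1)\quad\text{for smooth paths of words with }j^\infty_x\vartheta_w(\partial_\tau)=0.\]
By \eqref{eq:MC} and \eqref{eq:var}, $\psi_w(x)$ and $j^\infty_x(g_wv)$ depend only on the class $[w,x]$. The paths
\[(\tau u,(1-\tau)u),\qquad(\tau u,-\tau u),\qquad(\tau u,e^{-\tau u}v,(1-\tau)u)\]
all have $\vartheta=0$. The first two show that the classes form a groupoid $\Sigma(E)$, with $[w',\psi_w(x)][w,x]=[ww',x]$. The third gives
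\begin{equation}\label{eq:conj}
ww'\sim_x(g_ww')\,w,
\end{equation}
where $g_w$ is applied to each letter of $w'$.

\begin{definition}
A \textbf{period} at $x$ is a central element $j^\infty_xz$ of the Lie algebra $J^\infty_xE$ such that $(z)\sim_x(0)$. The periods are \textbf{uniformly discrete} if some neighbourhood of the zero section of $J^\infty E$ contains no non-zero period.
\end{definition}

\begin{theoremz}\label{thm2}
The local jet groupoid $\Sigma_\infty$ of an anchored local Lie algebra extends if and only if the periods are uniformly discrete. In that case $\Sigma(E)$ is a source 1-connected extension, and it carries exactly one form $\Theta$ that satisfies (J1)--(J3) with the given fields $\hat v$.
\end{theoremz}

In particular there is no obstruction if all the algebras $J^\infty_xE$ have trivial centre.

The proof uses two standard tools. Borel's lemma with a parameter lifts smooth paths in $J_x^\infty E$ to $\g$. Yorke's lemma \cite{Yor} says that, in Euclidean space, a non-constant periodic orbit of a vector field with Lipschitz constant $c$ has period at least $2\pi/c$.

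\begin{proof}
For a word $w$ define
\[\chi_w:\Sigma_\infty\to\Sigma(E),\qquad\chi_w(h)=[w_hw,s(h)],\]
and put $\chi=\chi_{(0)}$. Joining two representatives of $n$ by a segment shows that this is well defined. Let $w(\tau)$ be a smooth path of words, and let $h(\tau)$ be a trajectory of the time-dependent field $-\widehat{\vartheta_w(\partial_\tau)}$. Then $\vartheta_{w_hw}(\partial_\tau)$ is flat at $s(h)$, so
\begin{equation}\label{eq:key}
\chi_{w(\tau)}(h(\tau))\ \text{is constant.}
\end{equation}
Shrinking letters to zero one at a time gives $\chi_{w'w}=\chi_w\circ\Fl_{w'}$. In particular $\chi$ preserves products. We show that both conditions in the theorem are equivalent to:
\begin{equation}\tag{$*$}
\chi\ \text{is injective on a neighbourhood $\mathcal U$ of the units.}
\end{equation}

\emph{Step 1: $(*)$ gives an extension.} Take the maps $\chi_w|_{\mathcal U}$ as charts. Suppose that $\chi_w(h)=\chi_{w'}(h')$. Composing with $\Fl_{w_h}$ and $\Fl_{w_{h'}}$, we reduce to the case $h=h'=1_x$ and $w\sim_xw'$. Along a path realizing this equivalence, the field in \eqref{eq:key} vanishes at $1_x$. Its flow is therefore defined near $1_x$, and this flow is the change of charts. So the charts form an atlas, and $\Theta$ extends to $\Sigma(E)$.

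By \eqref{eq:conj}, for $h$ and $h'$ near the units,
\[\chi_{w'}(h')\chi_w(h)=\chi_{ww'}\big(\Fl_{g_ww_{h'}}h\big),\qquad\chi_w(h)^{-1}=\chi_{\bar w}\big(\Fl_{g_{\bar w}\bar w_h}1_{\psi_w(t(h))}\big).\]
So product and inverse are smooth, and (J1) follows from \eqref{eq:var} as before. The form $\Theta$ is unique, because (J1) and (J2) prescribe it at the units and it is invariant under the flows.

Applying \eqref{eq:key} along rays shows that $w\mapsto[w,x]$ is smooth on smooth families. Scaling words then shows that the source fibres are connected. A loop in a source fibre is homotopic to one made of smooth pieces lying in charts. Each piece lifts to a path of words, and consecutive end points are joined by paths of equivalent words. After padding with zeros we obtain a loop in the vector space $\g^m$, which contracts by scaling.

\emph{Step 2: an extension gives $(*)$.} In an extension, right translation makes $\hat v$ complete for $v\in\g$, and \eqref{eq:var} continues to hold along the source fibres. So $\Fl_w(1_x)$ depends only on $[w,x]$. This gives a left inverse of $\chi$ near the units.

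\emph{Step 3: $(*)$ gives uniform discreteness.} Let $j^\infty_xz$ be a period close to the zero section. By Lemma \ref{rank}, $\rho(z)_x=0$. So each level of the curve $\Fl_{\tau z}(1_x)$ depends only on a finite jet of $z$ at $x$, and the curve stays in $\mathcal U$. By $(*)$ it is closed. At level $q$ it is a trajectory of $\hat z'$, for a small section $z'$ with the same $(q+b)$-jet as $z$. By Yorke's lemma it is constant at that level, so $z\in\n^q_x$. Then $\Fl_z(1_x)=(0,j^\infty_xz)$, and so $j^\infty_xz=0$.

\emph{Step 4: uniform discreteness gives $(*)$.} The map $\chi$ preserves sources and products. So the question is local on $M$, and it suffices to show that an arrow $h=(a,j^\infty_xn)$ close to the units with $\chi(h)=1_x$ is a unit.

Let $\mathfrak u$ consist of the $z\in J^\infty_xE$ such that $\{z,v\}$ has zero $k$-jet for all $v$. For such $z$, all coefficients of $\ad_z$ have zero $k$-jet, so $\ad_z$ strictly increases the order of vanishing. Hence $\mathfrak u$ is a subalgebra in which the Campbell--Hausdorff series converges. It contains $j^\infty_xn$, and $\rho(\cdot)_x$ vanishes on it by Lemma \ref{rank}.

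Since $\chi(h)=1_x$, we have $t(h)=x$, and $e^ne^{\sigma_a}$ is the identity on $J_x^\infty E$. So $\phi\circ e^{\sigma_a}=\phi$ for all $\phi\in\D^k_x$. The curves $\phi\circ e^{\tau\sigma_a}$ are thus closed trajectories of the truncated flow on $\D^{k+b}$, whose generator is small with $a$. By Yorke's lemma they are constant. This means that $j^\infty_x\sigma_a\in\mathfrak u$.

Lift the path $\log(\exp(\tau n)\exp\sigma_a)$ in $\mathfrak u$ to a path $z(\tau)$ in $\g$ starting at $\sigma_a$. Along the words $((1-\tau)n,z(\tau))$ the form $\vartheta$ is flat at $x$, so $z=z(1)$ satisfies $(z)\sim_xw_h\sim_x(0)$. On $J^\infty_xE$ the operator $\ad_z$ is the logarithm of $e^z=\mathrm{id}$, so it vanishes. Hence $j^\infty_xz$ is a period.

Each finite jet of $z$ is given by a fixed Lie polynomial in $n$ and $\sigma_a$. So this period is close to the zero section, and it is therefore zero. Then $j^\infty_x\sigma_a=-j^\infty_xn$, which forces $a=0$ and $h=1_x$.
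\end{proof}

\section{From local Lie algebras to multicontact groupoids}\label{sec:finite}

Finally, we look for finite-dimensional groupoids. Let $A$ be a Lie algebroid with a representation $(B,\nabla)$ and a surjective bundle map $l:A\to B$. A \textbf{Spencer operator} is a linear map $D:\Gamma(A)\to\Omega^1(M,B)$ such that $D(f\alpha)=fD\alpha+df\otimes l\alpha$ and
\begin{equation}\label{eq:Sp}
\begin{aligned}
D_{\rho(\alpha)}\alpha'&=\nabla_{\alpha'}l\alpha+l[\alpha,\alpha'],\\
D_Y[\alpha,\alpha']&=\nabla_\alpha D_Y\alpha'-D_{[\rho\alpha,Y]}\alpha'-\nabla_{\alpha'}D_Y\alpha+D_{[\rho\alpha',Y]}\alpha.
\end{aligned}
\end{equation}
On a source 1-connected groupoid integrating $A$, these correspond bijectively to multiplicative distributions $\HH$ \cite[Theorem 2]{CSS}. Under this correspondence $\HH=TM\oplus\ker l$ at the units, and by \cite[Lemma 5.5]{CS},
\begin{equation}\label{eq:CSS}
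[Y,\alpha^r]\bmod\HH=D_{dt(Y)}\alpha\qquad\text{for }Y\in\Gamma(\HH).
\end{equation}

Let $E$ be anchored. Words act on $\Gamma(\D)$ by $\phi\mapsto\psi_w^*\circ\phi\circ g_w^{-1}$. Choose $p\ge\max(1,\ord\rho)$ and an invariant $C^\infty(M)$-submodule $\F^0$ with
\[\Gamma(E^*)\subset\F^0\subset\Gamma(\D^p).\]
By Proposition \ref{anchor}, the smallest invariant submodule containing $\Gamma(E^*)$ will do when $p\ge b$. Put $\F^{i+1}=\F^i+\X(M)\circ\F^i$. These modules are invariant as well.

Let $U$ be the set of points $x$ such that the fibres of $\F^{p-1}$ and of $\F^p$ have constant dimension near $x$, and the map
\begin{equation}\label{eq:inj}
T_xM\to\mathrm{Hom}(\F_x^{p-1},\F^p_x/\F_x^{p-1}),\qquad Y\mapsto(\phi\mapsto Y\circ\phi),
\end{equation}
is injective. The set $U$ is open and invariant. It is dense, because \eqref{eq:inj} is injective wherever the maximal order in $\F_x^{p-1}$ is locally constant. Over $U$ put $A=(\F^p)^*$ and $B=(\F^{p-1})^*$, let $l$ be the restriction map, and define
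\[\langle\iota u,\phi\rangle=\phi(u),\qquad\langle D_Y\alpha,\phi\rangle=Y\langle\alpha,\phi\rangle-\langle\alpha,Y\circ\phi\rangle.\]

\begin{proposition}\label{algebroid}
The bundle $A$ is a Lie algebroid with $[\iota u,\iota v]=\iota\{u,v\}$, and $D$ is a Spencer operator. The map $\iota$ is an isomorphism from $\Gamma(E|_U)$ onto $\ker D$.
\end{proposition}

\begin{proof}
The sections $\iota u$ span $A$, and $\rho$ factors through $A$. By invariance, $T_u=T_{u,\rho(u)}$ preserves the subbundles $\F^{p-1}$ and $\F^p$. Let $L_u$ be the dual derivations of $B$ and $A$. Set
\[[f\iota u,\alpha]=fL_u\alpha-\rho(\alpha)(f)\,\iota u,\qquad\nabla_{f\iota u}=fL_u.\]
On generators $f\iota u$, the bracket is skew-symmetric. It is well defined in its second argument, hence in both. The Jacobi identity and the flatness of $\nabla$ can be checked on the $\iota u$. The connection is well defined because $\phi\{u,v\}=(T_v\phi-\rho(v)\circ\phi)(u)$ depends only on the value of $\iota u$ when $\phi\in\F^{p-1}$.

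Take $\alpha=f\iota u$ and $\alpha'=f'\iota v$, and write $\bar u=l\iota u$. Both sides of the first equation in \eqref{eq:Sp} equal $f\rho(u)(f')\bar v$. Both sides of the second equal
\[Y(ff')\overline{\{u,v\}}+Y(f\rho(u)f')\bar v-Y(f'\rho(v)f)\bar u.\]

Finally, suppose that $D\alpha=0$. Subtracting some $\iota u$, we may assume that $\alpha$ kills $E^*$. If $\alpha$ kills $\phi\in\F^{p-1}$, then it kills $Y\circ\phi$. So it kills $\Gamma(\D^p)\supset\F^0$, and then all of $\F^p$.
\end{proof}

\begin{theoremz}\label{thm3}
Let $E$ be anchored. If $A$ is integrable, then its source 1-connected groupoid $\Sigma$ has a unique multiplicative distribution $\HH$ with Spencer operator $D$. Moreover:
\begin{enumerate}
\item the curvature $\HH\times\HH\to T\Sigma/\HH$ has no kernel;
\item $u\mapsto(\iota u)^r$ is a Lie algebra isomorphism from $\Gamma(E|_U)$ onto the right invariant vector fields preserving $\HH$.
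\end{enumerate}
One can arrange that $U=M$ if $E$ is triangular, if the fields $\rho(u)$ span $TM$, or if the bracket has constant coefficients on a Euclidean space.
\end{theoremz}

\begin{proof}
Existence, uniqueness and (2) follow from Proposition \ref{algebroid}, the correspondence quoted above, and \eqref{eq:CSS}.

The flows of the $(\iota u)^r$ preserve $\HH$ and act transitively on the source fibres. So it suffices to check (1) at the units. Let $Y+\alpha\in T_xM\oplus\ker l$ lie in the kernel of the curvature. Pairing with $T_xM$ shows that $\alpha$ kills $\X(M)\circ\F^{p-1}$, so $\alpha=0$. Pairing with $\ker l$ shows that $Y$ lies in the kernel of \eqref{eq:inj}, so $Y=0$.

In the triangular case take for $\F^0$ the module of Example \ref{ex:tri}. Then all dimensions and orders are constant. In the other two cases take the smallest $\F^0$. Then $U$ is dense and invariant under a group acting transitively on each component of $M$.
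\end{proof}

For a line bundle we may take $\F^0=\Gamma(L^*)$ and any $p\ge1$, and then $A=J^pL$. The case $p=1$ is Theorem 2 of \cite{CS}. In higher rank the set $U$ cannot be avoided.

\begin{example}\label{ex:flip}
On $M=\R$, let $a_\pm$ be smooth, positive for $\pm x>0$, and zero elsewhere. Let the abelian Lie algebra $C^\infty(\R)$ act on pairs of functions by
\[f\cdot(v_1,v_2)=(fa_-v_2',\,fa_+v_1').\]
Products of these operators vanish. So the semidirect product is a first-order local Lie algebra of rank three, anchored with $\rho=0$.

Suppose that near $0$ the projection $J^\infty E\to E$ factors through a quotient Lie algebroid of finite rank. Its anchor gives single characteristics, so it is zero. Its dual is then a subbundle $F\supset E^*$ of some $\D^J$, stable under every $\phi\mapsto\phi\circ\ad_u$.

Let $d_i$ be the highest order in $v_i$ that occurs in $F_0$. For small $x>0$, some $\phi\in F_x$ has order at least $d_2$ in $v_2$. Composing $\phi$ with $\ad_f$ for a suitable $f$ shows that $v\mapsto v_1^{(d_2+1)}(x)$ lies in $F_x$. Letting $x\to0$ gives $d_1>d_2$. The side $x<0$ gives $d_2>d_1$, a contradiction.
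\end{example}

We end with line bundles. We recall the criterion of \cite[Section 3 and Theorem 4.1]{CF}. Let $A$ be a Lie algebroid, with leaf $S$ and isotropy algebra $\mathfrak h$ at $x$. There is a monodromy map $\partial$ from $\pi_2(S)$ to the simply connected group of $\mathfrak h$, natural in $A|_S$. For the algebroid of a principal bundle it is the connecting homomorphism. Let $N_x$ be the set of central $z\in\mathfrak h$ with $\exp z\in\operatorname{im}\partial$. Then $A$ is integrable if and only if some neighbourhood of the zero section contains no non-zero element of any $N_x$.

\begin{theoremz}\label{thm4}
For every Jacobi manifold $(M,L)$ of dimension at most three, $J^2L$ is integrable. Hence Theorem \ref{thm3} applies with $p=2$ and no further hypothesis.
\end{theoremz}

\begin{proof}
We show that $N_x=0$ for all $x$. In a simply connected group, $\exp$ is injective on the centre of the Lie algebra. This settles the leaves with $\pi_2=0$.

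Suppose that the leaf is three-dimensional, hence contact. In Darboux coordinates $(y_1,y_2,z)$ of weights $(1,1,2)$, the algebra $\mathfrak h$ is spanned by $z$, the $y_iy_j$, the $y_iz$ and $z^2$. Up to a constant, $\ad_z$ multiplies a monomial of weight $m$ by $m-2$. So a central element has weight two. It commutes with the copy of $\mathfrak{sl}_2$ spanned by the $y_iy_j$, so it is a multiple of $z$. It commutes with $y_1z$, so it is zero.

In the remaining case $S$ is covered by $S^2$. The map $j^2u\mapsto j^1(\rho(u)|_S)$ is a morphism to the algebroid of the frame bundle of $S$. The image of $\mathfrak h$ contains $\mathfrak{sl}(T_xS)$, as one sees from the sections with $j^1_xu=0$. So an element $z\in N_x$, with $\exp z=\partial\gamma$, maps to a scalar.

In the universal cover $\R\times\widetilde{SL}_2$ of $GL_2^+$, the scalars meet $\pi_1(GL_2^+)$ trivially. Hence $\gamma^*TS$ has Euler number zero. Since $S^2$ has Euler characteristic two, $\gamma=0$, and so $z=0$.
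\end{proof}

\begin{example}[Order two is needed]
On $\R^3$ take the Poisson bracket $\det(df,df',dC)$, with $C=\frac12(x^2+y^2)+h(z)$. Choose a smooth $h$ that is a positive multiple of $\xi^4-\xi^2$, where $\xi=(z-z_m)/\ell_m$, on disjoint intervals $|\xi|\le2$ shrinking to $0$.

For small $c>0$, the level $C=c$ contains a spherical leaf over the $m$-th interval. Its symplectic area $\alpha(c)$ is $2\pi$ times its height. This function is smooth up to $c=0$, with $\alpha(0)=4\pi\ell_m$. The monodromy of $J^1L=T^*M\oplus\R$ on this leaf is generated by $(\alpha'(c)\,dC,\alpha(c))$, up to signs \cite{CZ}. At the points $(\sqrt{2c},0,z_m)$ this tends to $(0,4\pi\ell_m)$ as $c\to0$. Since $\ell_m\to0$, the algebroid $J^1L$ is not integrable.
\end{example}

\begin{example}[Dimension three is needed]
Let $(M,\omega)$ be symplectic and $p\ge2$. Then $J^pL$ is the fibre product over $TM$ of $J^1L$ with the algebroid of the bundle of $(p-1)$-jets of Darboux charts. The structure group of this bundle retracts onto the unitary group, so the monodromy is the pair $(\omega,c_1)$ evaluated on $\pi_2(M)$.

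For a K3 surface whose K\"ahler form has two incommensurable periods, no $J^pL$ is integrable. For $S^2\times S^2$ with incommensurable areas, $J^1L$ is not integrable but $J^2L$ is, because $\ker c_1$ is cyclic.
\end{example}

\begin{thebibliography}{99}
\bibitem{BDK} B. Bakalov, A. D'Andrea, V. G. Kac, \emph{Theory of finite pseudoalgebras}, Adv. Math. 162 (2001).
\bibitem{CMS1} A. Cabrera, I. M\u{a}rcu\c{t}, M. A. Salazar, \emph{On local integration of Lie brackets}, arXiv:1703.04411.
\bibitem{CMS2} A. Cabrera, I. M\u{a}rcu\c{t}, M. A. Salazar, \emph{Local formulas for multiplicative forms}, arXiv:1809.01546.
\bibitem{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.
\bibitem{CS} M. Crainic, M. A. Salazar, \emph{Jacobi structures and Spencer operators}, arXiv:1309.6156.
\bibitem{CSS} M. Crainic, M. A. Salazar, I. Struchiner, \emph{Multiplicative forms and Spencer operators}, arXiv:1210.2277.
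\bibitem{CZ} M. Crainic, C. Zhu, \emph{Integrability of Jacobi and Poisson structures}, Ann. Inst. Fourier 57 (2007); arXiv:math/0403268.
\bibitem{Daz} P. Dazord, \emph{Sur l'int\'egration des alg\`ebres de Lie locales et la pr\'equantification}, Bull. Sci. Math. 121 (1997).
\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem{GL} R. G\'erard, A. H. M. Levelt, \emph{Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires}, Ann. Inst. Fourier 23 (1973).
\bibitem{Gra} J. Grabowski, \emph{Quasi-derivations and QD-algebroids}, Rep. Math. Phys. 52 (2003).
\bibitem{IW} D. Iglesias Ponte, A. Wade, \emph{Integration of Dirac--Jacobi structures}, arXiv:math/0507538.
\bibitem{Kir} A. A. Kirillov, \emph{Local Lie algebras}, Russian Math. Surveys 31 (1976).
\bibitem{NW} W. Nichols, B. Weisfeiler, \emph{Differential formal groups of J. F. Ritt}, Amer. J. Math. 104 (1982).
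\bibitem{Vit} L. Vitagliano, \emph{$L_\infty$-algebras from multicontact geometry}, arXiv:1311.2751.
\bibitem{Yor} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969).
\bibitem{Zhu} C. Zhu, \emph{Integrating Lie algebroids via stacks and applications to Jacobi manifolds}, arXiv:math/0505158.
\end{thebibliography}
\end{document}
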